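\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Absolutely continuous spectrum and a harmonic majorant]
{Absolutely continuous spectrum of Schr\"odinger operators with slowly
decaying perturbations and a harmonic majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the absolutely continuous spectrum of free and
periodic one-dimensional Schr\"odinger operators survives every square
integrable perturbation, in particular every $V$ with
$|V(x)|\le C(1+|x|)^{-\frac23-\epsilon}$. One differentiation along the Riccati
equation and the Cauchy--Schwarz inequality show that $-\log\Im M$, where $M$
is the Weyl function, has a positive harmonic majorant near the spectrum.
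Fatou's theorem then gives the result. No trace formula, maximal function or
oscillatory integral estimate is used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H_U$ be the operator in $L^2(0,\infty)$ given by the expression
\[
-\frac{d^2}{dx^2}+U(x)
\]
and a self-adjoint boundary condition at the origin. We add to $U$ a decaying
potential $V$ and ask whether $H_{U+V}$ retains the absolutely continuous
spectrum of $H_U$. Kiselev \cite{Ki2} proved that it does when $U$ is zero or
periodic and
\begin{equation}\label{decay}
|V(x)|\le C(1+|x|)^{-\frac23-\epsilon},\qquad \epsilon>0,
\end{equation}
both on the half-axis and on the whole axis. Our purpose is to give a simple
proof of this theorem. The only consequence of \eqref{decay} that the proof
uses is $V\in L^2$.

We first recall what is known. The case of integrable $V$ is classical.
Examples of Naboko \cite{Na} and Simon \cite{Si} show that decay slightly slower
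than $1/x$ permits dense embedded eigenvalues, and the random potentials of
Kotani and Ushiroya \cite{KU} show that decay like $x^{-1/2}$ permits purely
singular spectrum. Between these rates, preservation was established for
exponents above $\frac34$ in \cite{Ki1}, above $\frac23$ in \cite{Ki2}, and
above $\frac12$ by Christ and Kiselev \cite{CK} and Remling \cite{Re}. These
papers control the solutions at almost every real energy. In \cite{Ki2} this
takes asymptotic integration, a maximal inequality in Lorentz spaces, $L^2$
bounds for pseudodifferential operators, and subordinacy theory.

Deift and Killip \cite{DK} reached $V\in L^2$ for $U=0$ by a different route,
and theirs is the simplest proof known to us. It rests on a trace formula for
the transmission coefficient of a compactly supported potential. To derive the
formula one locates the zeros of a Jost coefficient, expands it at high energy
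and integrates along a contour. One then relates this coefficient to the
spectral measure and passes to the limit in a logarithmic integral. Periodic
backgrounds needed a further argument, given by Killip \cite{Kil} and based on
perturbation determinants and a local substitute for the trace formula. See
\cite{DeK} for a survey. Thus the $L^2$ theorems below are due to \cite{DK} and
\cite{Kil}. What we offer is the proof, which needs none of these steps and is
the same for the two backgrounds.

The argument runs as follows. At a complex energy $z=\lambda+i\eta$ we compare
solutions of the perturbed and unperturbed Riccati equations, and differentiate
a function of the hyperbolic distance between them. This bounds the distance by
the imaginary part of a single integral. By the Cauchy--Schwarz inequality the
integral is $O(1/\eta)$. Its integrand is analytic in $z$ up to a relative error
$O(\eta)$. The two powers of $\eta$ cancel, so the distance is bounded by a
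positive harmonic function, and such a function has finite boundary values
almost everywhere.

Several ingredients have predecessors. Froese, Hasler and Spitzer \cite{FHS}
used the hyperbolic distance between Weyl functions to prove absolute
continuity. The formula for the derivative of $\log\Im m$ is familiar from
Kotani theory \cite{Ko}, and Killip and Simon \cite{KS} use the Riccati equation
in their work on sum rules. The idea of working near one energy interval with a
harmonic function of controlled growth appears in \cite{Kil}, and for Jacobi
matrices in Denisov \cite{De} and Kaluzhny and Shamis \cite{KSh}, where it is
combined with estimates at real energies and semicontinuity of the entropy. We
have not found the direct construction of the majorant in the literature.

In the first section we state the results, list the textbook facts we need, and
formulate a general criterion. In the second we construct the majorant. In the
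third we deduce the criterion and apply it. The paper \cite{Ki2} also contains
conditional criteria for other backgrounds, with asymptotics of solutions. An
appendix, independent of the main proof, obtains these without the maximal
inequality.

\section{Main results and basic facts}

All potentials are real and locally integrable, and satisfy
\begin{equation}\label{standing}
\sup_x\int_x^{x+1}W_-(t)\,dt<\infty,
\end{equation}
where $W_-$ is the negative part of the potential $W$. This holds for periodic
and for square integrable functions and for their sums, and it ensures the limit
point case at infinity. Let $\rho$ be the spectral measure of $H_W$. We say that
the absolutely continuous spectrum \emph{fills} $S$ if $\rho_{\rm ac}(E)>0$ for
every $E\subset S$ of positive Lebesgue measure. The operator on the whole axis
is denoted by $\tilde H_W$.

\begin{theorem}\label{free}
If $V\in L^2(0,\infty)$, the absolutely continuous spectrum of $H_V$ fills
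$(0,\infty)$, for every boundary condition.
\end{theorem}

\begin{theorem}\label{periodic}
Let $U$ be periodic and let $S$ be the spectrum of $\tilde H_U$, that is, the
union of the bands. If $V\in L^2(0,\infty)$, the absolutely continuous spectrum
of $H_{U+V}$ fills $S$, for every boundary condition.
\end{theorem}

\begin{theorem}\label{line}
Let $U$ be zero or periodic, let $S$ be the spectrum of $\tilde H_U$, and let
$V\in L^2(\mathbb R)$. Then the absolutely continuous spectrum of
$\tilde H_{U+V}$ fills $S$ with multiplicity two.
\end{theorem}

Since \eqref{decay} implies $V\in L^2$, these statements contain Theorems
1.1--1.4 of \cite{Ki2}.

For $\Im z>0$ the equation
\begin{equation}\label{schr}
-\psi''+W\psi=z\psi
\end{equation}
has a solution in $L^2(0,\infty)$, unique up to a factor. The Weyl function
$M(z)$ is the value of $\psi'(0)/\psi(0)$ for this solution. We use three
standard facts; see \cite[Ch.~9]{CL} and \cite[Ch.~9]{Te} for the first two and
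\cite[Ch.~I]{Ga} for the third.

\smallskip
\noindent(F1) If, for each $L$, $\psi_L$ solves \eqref{schr} and
$\Im\bigl(\psi_L'(L)/\psi_L(L)\bigr)>0$, then $\psi_L'(0)/\psi_L(0)\to M(z)$ as
$L\to\infty$. Indeed, this ratio lies in the Weyl disc of $[0,L]$, and the discs
shrink to $M(z)$.

\smallskip
\noindent(F2) The limit $M(\lambda+i0)$ exists and is finite for a.e.\
$\lambda$. For the Dirichlet condition,
$d\rho_{\rm ac}=\pi^{-1}\Im M(\lambda+i0)\,d\lambda$. Changing the boundary
condition replaces $M$ by its image under a M\"obius automorphism of the upper
half-plane. So if $\Im M(\lambda+i0)>0$ a.e.\ on $S$, the absolutely continuous
spectrum fills $S$ for every boundary condition.

\smallskip
\noindent(F3) (Fatou.) A nonnegative harmonic function in a half-disc has finite
nontangential limits at almost every point of the diameter. This is the usual
half-plane theorem, transferred by the elementary conformal map.

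\smallskip
We now state the condition on the background. Let $\Omega$ be an open disc of
radius $r$ centered on the real axis, and let $\Omega_+=\{z\in\Omega:\Im z>0\}$.
Primes denote derivatives in $x$.

\begin{assumption}
There is a continuous function $m_0(x,z)$ on $[0,\infty)\times\Omega$, analytic
in $z$ and locally absolutely continuous in $x$, and there are constants
$c,K>0$, such that
\begin{equation}\label{ass}
m_0'=U-z-m_0^2,\qquad \Im m_0\ge c,\qquad |\partial_z m_0|\le K .
\end{equation}
\end{assumption}

For $U=0$ we shall take $m_0=i\sqrt z$, and for periodic $U$ the logarithmic
derivative of a Bloch solution.

\begin{theorem}\label{criterion}
If the Assumption holds and $V\in L^2(0,\infty)$, the absolutely continuous
spectrum of $H_{U+V}$ fills $\Omega\cap\mathbb R$, for every boundary condition.
\end{theorem}

\section{A harmonic majorant}

In this section the Assumption is in force, $V\in L^2(0,\infty)$, and $M$ is the
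Weyl function of $U+V$.

Fix $L>0$ and let $z=\lambda+i\eta\in\Omega_+$. Let $\psi$ solve \eqref{schr}
with $W=U+V$ and with $\psi(L)=1$, $\psi'(L)=m_0(L,z)$. Since
$(\Im\psi'\bar\psi)'=-\eta|\psi|^2$, we have $\Im\psi'\bar\psi\ge c$ on $[0,L]$.
Hence $m=\psi'/\psi$ is continuous on $[0,L]\times\Omega_+$, is analytic in $z$,
and satisfies
\begin{equation}\label{ric}
m'=U+V-z-m^2,\qquad \Im m>0,\qquad m(L,z)=m_0(L,z).
\end{equation}
Put $y=\Im m$, $y_0=\Im m_0$, and
\[
w=\frac{m-m_0}{m-\bar m_0},\qquad
P=\frac{|m-\bar m_0|^2}{4yy_0}=\frac1{1-|w|^2}.
\]
Thus $P\ge1$, with equality at $x=L$. Geometrically, $P=\cosh^2(d/2)$, where $d$
is the hyperbolic distance from $m$ to $m_0$.

\begin{lemma}\label{identity}
Almost everywhere on $[0,L]$,
\[
(\log P)'=\eta\Bigl(\frac1y+\frac1{y_0}\Bigr)|w|^2-\frac{V\Im w}{y_0}.
\]
\end{lemma}

\begin{proof}
Let $D=m-\bar m_0$. The Riccati equations in \eqref{ass} and \eqref{ric} give
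\[
\frac{D'}{D}=\frac{V-2i\eta}{D}-m-\bar m_0,\qquad
\frac{y'}{y}=-\frac\eta y-2\Re m,\qquad
\frac{y_0'}{y_0}=-\frac\eta{y_0}-2\Re m_0 .
\]
In $(\log P)'=2\Re(D'/D)-y'/y-y_0'/y_0$ the terms with $\Re m$ and $\Re m_0$
cancel. Since $\Im D=y+y_0$, what remains is
\[
(\log P)'=\eta\Bigl(\frac1y+\frac1{y_0}-\frac{4(y+y_0)}{|D|^2}\Bigr)
+2V\Re\frac1D .
\]
The bracket equals $(1/y+1/y_0)(1-1/P)$, and $1-1/P=|w|^2$. Finally,
$w=1-2iy_0/D$, so $2\Re(1/D)=-\Im w/y_0$.
\end{proof}

\begin{theorem}\label{majorant}
There is a harmonic function $h\ge0$ on $\Omega_+$ such that
\[
\Im M(z)\ge \frac c4\,e^{-h(z)},\qquad z\in\Omega_+ .
\]
\end{theorem}

\begin{proof}
Integrate Lemma \ref{identity} over $[0,L]$ and discard the nonnegative term
containing $1/y$:
\begin{equation}\label{main}
\log P(0,z)+\eta\int_0^L\frac{|w|^2}{y_0}\,dx\le\Im\int_0^L\frac{Vw}{y_0}\,dx .
\end{equation}

We first estimate the size of the right side. Let $J=\int_0^L|Vw|\,y_0^{-1}dx$,
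which is finite because $|w|<1$. The Cauchy--Schwarz inequality and \eqref{main}
give
\[
J^2\le\int_0^L\frac{V^2}{y_0}\,dx\int_0^L\frac{|w|^2}{y_0}\,dx
\le\frac{\|V\|_2^2}{c}\cdot\frac J\eta ,
\]
so that
\begin{equation}\label{size}
J\le\frac{\|V\|_2^2}{c\,\eta}.
\end{equation}

Next we make the integrand analytic. In the expression
\[
\frac w{y_0}=\frac{2i(m-m_0)}{(m-\bar m_0)(m_0-\bar m_0)}
\]
only $\bar m_0$ fails to be analytic in $z$. We replace it by the analytic
function $n(x,z)=\overline{m_0(x,\bar z)}$. By \eqref{ass}, $\Im n\le-c$ and
$|n-\bar m_0|\le2K\eta$. In particular $|m-n|\ge c$ and $|m_0-n|\ge c$, so
\[
g=\frac{2i(m-m_0)}{(m-n)(m_0-n)}
=\frac w{y_0}\Bigl(1+\frac{n-\bar m_0}{m-n}\Bigr)
\Bigl(1+\frac{n-\bar m_0}{m_0-n}\Bigr)
\]
is analytic in $\Omega_+$. The fraction in each bracket has modulus at most
$2K\eta/c$, and $\eta<r$. Hence $|g-w/y_0|\le C_0\,\eta\,|w|/y_0$, where $C_0$
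depends only on $c,K,r$. By \eqref{size},
\begin{equation}\label{error}
\Bigl|\int_0^LVg\,dx-\int_0^L\frac{Vw}{y_0}\,dx\Bigr|\le C_0\,\eta J\le B,
\qquad B=\frac{C_0\|V\|_2^2}{c}.
\end{equation}

The function $h_L(z)=B+\Im\int_0^LV(x)g(x,z)\,dx$ is harmonic in $\Omega_+$, and
\eqref{main}, \eqref{size} and \eqref{error} yield
\begin{equation}\label{squeeze}
0\le\log P(0,z)\le h_L(z)\le\frac{\|V\|_2^2}{c\,\eta}+2B .
\end{equation}
Since $|m-\bar m_0|\ge y_0$, we have $P\ge y_0/(4y)\ge c/(4y)$. Therefore
\[
\Im m(0,z)\ge\frac c4\,e^{-h_L(z)} .
\]

It remains to let $L\to\infty$. By \eqref{squeeze} the harmonic functions $h_L$
are locally bounded, uniformly in $L$. So along some sequence $L\to\infty$ they
converge locally uniformly to a harmonic function $h\ge0$. By (F1),
$m(0,z)\to M(z)$, and the theorem follows.
\end{proof}

\section{Proof of the criterion and applications}

\begin{proof}[Proof of Theorem \ref{criterion}]
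By (F3), the function $h$ of Theorem \ref{majorant} has a finite limit
$h(\lambda+i0)$ for a.e.\ $\lambda\in\Omega\cap\mathbb R$. Thus
$\Im M(\lambda+i0)>0$ a.e.\ on this interval, and (F2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Given $\lambda_0>0$, let $\Omega$ have center $\lambda_0$ and radius
$\lambda_0/2$, and take $m_0=i\sqrt z$. Then \eqref{ass} holds with $U=0$,
$c=(\lambda_0/2)^{1/2}$ and $K=(2\lambda_0)^{-1/2}$. Countably many such discs
cover $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Let $\ell$ be the period, and let $\Phi(z)$ be the matrix taking
$(\theta(0),\theta'(0))$ to $(\theta(\ell),\theta'(\ell))$ for solutions of
$-\theta''+U\theta=z\theta$. It is entire, is real for real $z$, and has
determinant one. By Floquet theory \cite{Ea},
$S=\{\lambda\in\mathbb R:|\operatorname{tr}\Phi(\lambda)|\le2\}$, and equality
holds at only countably many points. It is therefore enough to verify the
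Assumption in some disc about each real $\lambda_0$ with
$|\operatorname{tr}\Phi(\lambda_0)|<2$.

The matrix $\Phi(\lambda_0)$ has two distinct, non-real, conjugate eigenvalues.
Either of them continues to an eigenvalue $\mu(z)$ of $\Phi(z)$, analytic near
$\lambda_0$, with analytic eigenvector $(\Phi_{12},\,\mu-\Phi_{11})\ne0$. Let
$\theta(x,z)$ be the solution with these initial data, so that
$\theta(x+\ell,z)=\mu(z)\theta(x,z)$. At $z=\lambda_0$ the solutions $\theta$
and $\bar\theta$ belong to different eigenvalues and are independent. Hence
$\Im\theta'\bar\theta$ is a nonzero constant, and we choose the eigenvalue for
which it is positive.

By continuity, $\Im\theta'\bar\theta>0$ for all $x\in[0,\ell]$ and all $z$ in a
small closed disc about $\lambda_0$. For these $z$ the function
$m_0=\theta'/\theta$ is continuous, analytic in $z$ and periodic in $x$, solves
the Riccati equation, and has positive imaginary part. Compactness gives the
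lower bound in \eqref{ass}, and Cauchy's estimate gives the bound on
$\partial_zm_0$ in the disc of half the radius.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
A Dirichlet condition at the origin splits $\tilde H_{U+V}$ into two half-axis
operators and changes the resolvent by an operator of rank one. By the
Birman--Kuroda theorem \cite[Section XI.3]{RS}, self-adjoint operators whose
resolvents differ by a trace class operator have unitarily equivalent absolutely
continuous parts. Each of the two half-axis operators has simple spectrum, and
its absolutely continuous spectrum fills $S$ by Theorem \ref{free} or
\ref{periodic}. For the left half-axis we first apply the reflection
$x\mapsto-x$, which does not change $S$. The direct sum thus has multiplicity
two on $S$.
\end{proof}

\appendix
\section{The conditional criteria}

Theorems 1.7 and 1.8 of \cite{Ki2} apply to a general background for which a
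certain integral operator is bounded in $L^2$, and they give asymptotics of
solutions. We prove them here for completeness. The changes of variables are
those of \cite{Ki2} and go back to Harris and Lutz \cite{HL}. In place of the
maximal inequality we use the classical dyadic argument of Rademacher and
Menshov.

For $\lambda$ in a measurable set $S$, let $\theta(x,\lambda)$ be a solution of
$-\theta''+U\theta=\lambda\theta$, bounded in $x$ and jointly measurable, with
$\omega(\lambda)=\Im\theta'\bar\theta\neq0$. Set
\[
p=\frac1{2\omega}\int_0^xV|\theta|^2\,dt,\qquad
A_1=\frac{\bar\theta^2}{2i\omega},\qquad A_2=A_1e^{2ip},
\]
and $(T_jf)(\lambda)=\int_0^\infty A_j(x,\lambda)f(x)\,dx$. The phases in the
general formulas of \cite{Ki2} contain misprints; our normalization agrees with
formula (27) there when $U=0$. Let $\alpha_1=\frac34+\epsilon$ and
$\alpha_2=\frac23+\epsilon$.

\begin{theorem}
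Let $j=1$ or $2$, and let $|V(x)|\le C(1+x)^{-\alpha_j}$. Suppose that $S$ is a
countable union of measurable sets $S'$ with
$\|T_jf\|_{L^2(S')}\le C_{S'}\|f\|_2$ for all bounded $f$ of compact support.
Then for a.e.\ $\lambda\in S$ the integral $q(x)=-\int_x^\infty A_jV\,dt$
converges, and the equation $-\phi''+(U+V)\phi=\lambda\phi$ has independent
solutions $\phi,\bar\phi$ with
\[
\phi=\theta\,e^{-ip-i\sigma}\bigl(1+O(x^{-\epsilon})\bigr).
\]
Here $\sigma=0$ if $j=1$, and $\sigma=\int_0^x\Im(q\bar q')\,dt$ if $j=2$. The
absolutely continuous spectrum of $H_{U+V}$ fills $S$.
\end{theorem}

\begin{proof}
Fix $0<\beta<\alpha_j-\frac12$. Consider the intervals
$\Delta=[k2^l,(k+1)2^l)$ with integers $k\ge1$, $l\ge0$, and let $x_\Delta$ be
the left endpoint of $\Delta$. A point $x\geq1$ lies in at most $1+\log_2x$ of
them, so
\[
\int_{S'}\sum_\Delta x_\Delta^{2\beta}\Bigl|\int_\Delta A_jV\,dt\Bigr|^2d\lambda
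\le C_{S'}^2\int_1^\infty x^{2\beta}(1+\log_2x)V^2\,dx<\infty .
\]
Thus, for a.e.\ $\lambda$, $|\int_\Delta A_jV|\le C_\lambda x_\Delta^{-\beta}$
for all $\Delta$. If $2^N\le x\le2^{N+1}$, binary expansion splits $[2^N,x)$
into at most $N+1$ of these intervals and one interval of length less than one.
Hence $\int_{2^N}^xA_jV=O(N2^{-N\beta})$. Summing over $N$ shows that $q$ exists
and is $O(x^{-\beta}\log x)$. We may take $\beta>\max(\frac14,\epsilon)$ if
$j=1$, and $\beta>\max(\frac16,\epsilon)$ if $j=2$. In both cases
\begin{equation}\label{tail}
|q(x)|+\int_x^\infty|q|^j|V|\,dt=O(x^{-\epsilon}).
\end{equation}

Fix such a $\lambda$ and a real solution $u\not\equiv0$ of the perturbed
equation. Define $a(x)\ne0$ by $u=2\Re(ae^{-ip}\theta)$ and
$u'=2\Re(ae^{-ip}\theta')$. Variation of parameters gives $a'=VA_2\bar a$. Put
$Z=a-s\bar a$, where $s=qe^{2ip}$ if $j=1$ and $s=q$ if $j=2$. For large $x$ we
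have $Z\neq0$ and $a/Z=1+O(|q|)$. If $j=1$, then
\[
Z'=-2ip's\bar a-sV\bar A_2a,\qquad Z'/Z=O(|qV|).
\]
If $j=2$, then
\[
Z'=-q\bar q'a,\qquad Z'/Z=-\tfrac12(|q|^2)'-i\sigma'+O(|q^2V|).
\]
Integrating and using \eqref{tail}, we obtain
$a=\gamma e^{-i\sigma}(1+O(x^{-\epsilon}))$ with $\gamma\ne0$. The map
$u\mapsto\gamma$ is real-linear and injective on a two-dimensional space, so it
is onto $\mathbb C$. Let $u_1,u_2$ correspond to $\gamma=\frac12$ and
$\gamma=-\frac i2$. They are independent, and $\phi=u_1+iu_2$ has the stated
asymptotics.

In particular, all solutions are bounded for a.e.\ $\lambda\in S$. By a theorem
of Stolz \cite{St}, under \eqref{standing} the absolutely continuous spectrum
fills any set of energies at which all solutions are bounded.
\end{proof}

The whole-axis criteria, Theorems 1.9 and 1.10 of \cite{Ki2}, follow by
splitting the operator at the origin as in the proof of Theorem \ref{line}.

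\end{document}
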